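\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\cG}{{\cal G}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cW}{{\cal W}}

\begin{document}
\title{Higher-twist quark and gluon distributions\\ for hadrons of any spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express every higher-twist collinear quark distribution (twists 3 and 4) and gluon distribution (twists 3 to 6) of a massive hadron with arbitrary spin through twist-2 distributions and explicit three-parton correlation functions. The only other inputs are local scalar matrix elements, and they enter only the spin-independent part. The relations follow from one recursion, which combines rotational invariance with the equations of motion. We give its Wandzura-Wilczek part in closed form, together with sum rules and Lorentz-invariance relations. We also count the transverse-momentum-dependent distributions (TMDs) at each twist. For tensor-polarized spin-1 hadrons, relations among the distributions were previously available only for quarks at twist 3. We obtain the relation for the twist-4 function $f_{3LL}$ and those for all ten higher-twist gluon distributions. The gluon transversity determines the Wandzura-Wilczek part of five of them, and its lowest moment equals that of a difference of two twist-3 distributions.
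\end{abstract}

\noindent{\it Keywords:} QCD, higher twist, tensor polarization, gluon transversity, sum rule

\section{Introduction}

A target with spin one or higher can be polarized in ways that a nucleon cannot, and each new polarization brings new parton distribution functions (PDFs). The first deuteron data came from HERMES \cite{hermes}. The next measurements, at Jefferson Lab, will be made at $Q^2$ of a few GeV$^2$, where higher-twist terms may be sizable \cite{kk}. It is therefore important to know how much of each higher-twist function is already fixed by the twist-2 ones.

For tensor-polarized spin-1 hadrons, Kumano and Song extended the twist-2 quark TMDs \cite{bm} to twists 3 and 4 \cite{ks-tmd}. For the twist-3 PDF $f_{LT}$, they found analogues \cite{ks-ww} of the Wandzura-Wilczek (WW) relation and the Burkhardt-Cottingham (BC) sum rule \cite{wwbc}. They then derived equation-of-motion and Lorentz-invariance relations at twist 3 \cite{ks-eom}. These results are collected in Ref.\,\cite{ks}, along with their study of the gluon transversity \cite{jm-g}. Song treated the twist-3 fragmentation functions \cite{song}, and Kumano and Kuroki recently confirmed the $f_{LT}$ relation with local operators \cite{kk}. The last work sets the twist-4 PDF $f_{3LL}$ aside, and it points out that no such relations have been studied for tensor-polarized gluons. Twist-3 gluonic matrix elements for spin 1 were listed in Ref.\,\cite{mwz}.

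More is known for the nucleon. Its quark PDFs have been decomposed into parts of definite geometric twist up to twist 4 \cite{jj,gl}. Exact relations exist for its twist-3 quark \cite{kanazawa} and gluon \cite{gluon3} distributions, and twist-4 gluon distributions were analyzed in Ref.\,\cite{hatta}. Its quark and gluon correlators have been classified at all twists \cite{lp}. For higher spins, twist-2 classifications exist for the PDFs of any target \cite{jm} and for the TMDs of spin-1 \cite{boer} and spin-3/2 \cite{lk} targets.

The purpose of this paper is to treat all spins, all twists, and both kinds of parton together. Polarizations are explained in Sec.\,2, and the TMDs and PDFs are classified in Sec.\,3. The main result is the set of relations (\ref{solC})--(\ref{solH}) in Sec.\,4. It is applied to $f_{3LL}$ in Sec.\,5 and to the gluon distributions of spin-1 hadrons in Sec.\,6. To our knowledge, the general solution and both applications are new.

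The tools come from earlier work. We use light-ray operator identities \cite{bb}, chiral field components \cite{spinor}, and the connection between the WW relation and rotational invariance \cite{at}. Without interactions, our recursion is the counterpart of the Newman-Penrose equations, which determine a massless field on a light cone from one of its components \cite{np}.

We work at the same level as Refs.\,\cite{ks-ww,ks-eom}. The four-dimensional field equations are used inside connected matrix elements, and renormalization is not considered. The PDFs are generalized functions supported in $|x|\le 1$, so their Fourier transforms are smooth. The word ``exact'' means that no multiparton or quark-mass term is dropped.

\section{Polarizations of spin-$J$ hadrons}

We use the rest frame of a hadron with mass $M$ and spin $J$. The forward matrix element $\langle O\rangle$ is a $(2J+1)\times(2J+1)$ matrix in the eigenstates of $J_3$. It can be expanded in the real multipole matrices $T_{Lm}$, with $0\le L\le 2J$ and $T_{Lm}^\dagger=(-1)^mT_{L,-m}$.

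Subscripts $\pm$ denote circular components, such as $J_\pm=J_1\pm iJ_2$ and $\partial_\pm=\partial_1\pm i\partial_2$. Superscripts $\pm$ on Lorentz tensors denote lightcone components, $v^\pm=(v^0\pm v^3)/\sqrt2$. For an operator or a spin matrix $A$, we define
\begin{equation}
K_\pm A=\pm[J_\pm,A],\qquad
K_\pm T_{Lm}=\pm\sqrt{(L\mp m)(L\pm m+1)}\;T_{L,m\pm1}.
\label{K}
\end{equation}
Then $(K_\pm A)^\dagger=K_\mp A^\dagger$. Since the hadron is at rest, we also have $\langle K_\pm O\rangle=K_\pm\langle O\rangle$.

For $J=1$, the tensor polarization is the $L=2$ part. The parameters of Refs.\,\cite{bm,ks} are the expectation values of
\begin{equation}
S_0=\tfrac32J_3^2-1\to S_{LL},\quad
S_{\pm1}=\{J_\pm,J_3\}\to S_{LT}^x\pm iS_{LT}^y,\quad
S_{\pm2}=J_\pm^2\to S_{TT}^{xx}\pm iS_{TT}^{xy}.
\end{equation}
The angular-momentum algebra gives
\begin{equation}
K_\pm S_0=-\tfrac32S_{\pm1},\quad K_\pm S_{\pm1}=-2S_{\pm2},\quad
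K_\pm S_{\mp1}=4S_0,\quad K_\pm S_{\mp2}=2S_{\mp1}.
\label{ladder}
\end{equation}

\section{TMDs and PDFs for spin-$J$ hadrons}

First, we put the quark and gluon equations into a common form. Let $D_\mu=\partial_\mu-igA_\mu$, $\vec D=(D_1,D_2,D_3)$, $\ell^\mu=(1,0,0,-1)$, and $D_\ell=D_0-D_3$. The right- and left-handed quark fields $\chi$ and $\eta$ satisfy
\begin{equation}
(D_0+\vec\sigma\cdot\vec D)\chi=-im_q\eta,\qquad
(D_0-\vec\sigma\cdot\vec D)\eta=-im_q\chi .
\label{dirac}
\end{equation}
For gluons, we set $\vec F=\vec E+i\vec B$ with $E^i=G^{i0}$ and $B^k=-\epsilon^{ijk}G^{ij}/2$. The equation $D_\mu G^{\mu\nu}=\cJ^\nu$, where $\cJ^{\nu}_c=-g\sum_q\bar\psi\gamma^\nu t_c\psi$, combines with the Bianchi identity into
\begin{equation}
(D_0+\vec\sigma\cdot\vec D)(\vec\sigma\cdot\vec F)=\cJ^0-\vec\sigma\cdot\vec\cJ .
\label{ym}
\end{equation}
Table 1 arranges the fields into multiplets $\phi_b$ ($b=0,\dots,2\lambda$) of spin $\lambda$ and handedness $\tau$. The lower rows of the equations for $\chi$ and $\vec F$, and the upper row of the one for $\eta$, all read
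\begin{equation}
D_\ell\,\phi_{b+1}+D_\tau\phi_b=s_b,\qquad 0\le b<2\lambda .
\label{eom}
\end{equation}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}\hline
$\phi$ & $\lambda$ & $\tau$ & $(\phi_0,\dots,\phi_{2\lambda})$ & $(s_0,\dots,s_{2\lambda-1})$\\ \hline
$\chi$ & $1/2$ & $+$ & $(\chi_\uparrow,\ \chi_\downarrow)$ & $-im_q\eta_0$\\
$\eta$ & $1/2$ & $-$ & $(\eta_\downarrow,\ -\eta_\uparrow)$ & $+im_q\chi_0$\\
$w$ & $1$ & $+$ & $(F^x-iF^y,\ -F^z,\ -F^x-iF^y)$ & $(\cJ^0+\cJ^3,\ \cJ^1+i\cJ^2)$\\ \hline
\end{tabular}
\caption{Field multiplets and their sources.}
\end{table}

Rotations act as $[\vec J,\phi]=-(\vec L+\vec S)\phi$, where $\vec L=-i\vec\xi\times\vec\nabla$ and $\vec S$ is the spin matrix of the field. At the point $\xi=r\ell$, one has $L_\pm=\mp r\partial_\pm$. Inserting the spinor or vector spin matrices, we find
\begin{equation}
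K_\tau\phi_b=r\partial_\tau\phi_b-(2\lambda-b)\phi_{b+1},\qquad
K_{-\tau}\phi_b=r\partial_{-\tau}\phi_b+b\,\phi_{b-1}.
\label{rot}
\end{equation}
The adjoint $\phi^\dagger$ satisfies Eqs.\,(\ref{eom}) and (\ref{rot}) with handedness $-\tau$ and source $s^\dagger$.

Next, we define the collinear correlation function of two multiplets by
\begin{equation}
O_{ab}(r)=\langle\,\phi'_a(0)\,W(0,\xi)\,\phi_b(\xi)\,\rangle_{\xi=r\ell}
=\int_{-1}^1dx\,e^{-ixMr}\,O_{ab}(x),
\label{O}
\end{equation}
where $W$ is the straight gauge link, fundamental for quarks and adjoint for gluons. Links are not written below. A boost with rapidity $\omega$ along the $z$ axis multiplies $\phi_b$ by $e^{(\lambda-b)\omega}$. Each unit of $a$ or $b$ thus costs one power of $M/P^+$, and the twist is $t=2+a+b$.

The reflection $\xi^2\to-\xi^2$ of the second coordinate acts as
\begin{equation}
\chi_b\to\eta_b,\quad \eta_b\to-\chi_b,\quad w_b\to w_b^\dagger,\quad
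T_{Lm}\to(-1)^{L-m}T_{L,-m}.
\label{refl}
\end{equation}
It is therefore enough to take $\tau=+$ for $\phi$. Two classes remain, according to the handedness $\tau'$ of $\phi'$. By rotational invariance about the $z$ axis, they are
\begin{align}
\tau'=-:\quad C_{ab}&=\langle\chi_a^\dagger\chi_b\rangle\ \text{or}\ \langle w_a^\dagger w_b\rangle,
& C_{ab}(x)&=\sum_Lc^L_{ab}(x)\,T_{L,\,b-a},\nonumber\\
\tau'=+:\quad H_{ab}&=\langle\eta_a^\dagger\chi_b\rangle\ \text{or}\ \langle w_aw_b\rangle,
& H_{ab}(x)&=\sum_Lh^L_{ab}(x)\,T_{L,\,a+b-2\lambda}.
\end{align}
The number and helicity distributions are in $C_{00}$, and the transversities are in $H_{00}$.

Time reversal followed by a rotation through $\pi$ about the $y$ axis is antiunitary. It sends $r$ to $-r$ and preserves each spin state and each field component, up to phases that cancel in $O_{ab}$. Hence $c^L_{ab}$ and $h^L_{ab}$ are real. Hermitian conjugation, translation invariance, and Eq.\,(\ref{refl}) then give
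\begin{equation}
c^L_{ba}=(-1)^{b-a}c^L_{ab},\qquad h^L_{ba}=(-1)^{L+2\lambda}h^L_{ab}.
\label{sym}
\end{equation}
For $L=2$, the quark PDFs are $c_{00}$, $c_{01}$, $h_{01}$, and $c_{11}$, which are the four functions of Ref.\,\cite{ks-tmd}. There are twelve gluon PDFs for $L=2$, and ten of them have higher twist.

The TMD correlation function $O_{ab}(x,\vec k_T)$ is defined with $\xi=r\ell+\xi_T$, a staple-shaped link, and an additional integration $\int d^2k_T\,e^{i\vec k_T\cdot\vec\xi_T}$ in Eq.\,(\ref{O}). To count the TMDs, we rotate $\vec k_T$ onto the $x$ axis. The correlation function is Hermitian in the combined parton and hadron indices. Its part with twist $t$ and rank $L$ lies in a real space of dimension $4n_t(2L+1)$, where $n_t$ is the number of pairs $(a,b)$ with $a+b=t-2$. The reflection (\ref{refl}) is an involution on this space. Its trace vanishes because it reverses the handedness of both parton indices, so the invariant subspace has half the dimension. Time reversal only relates opposite staples. The numbers of TMDs are therefore
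\begin{align}
\text{quarks, }t=2,3,4:&\quad (2L+1)\times(2,\,4,\,2),\nonumber\\
\text{gluons, }t=2,\dots,6:&\quad (2L+1)\times(2,\,4,\,6,\,4,\,2).
\label{count}
\end{align}
The twist-2 number $4L+2$ agrees with Ref.\,\cite{lk}. For $L=2$, we recover the 10, 20, and 10 quark TMDs of Ref.\,\cite{ks-tmd}, and we find 80 higher-twist gluon TMDs.

\section{Relations among PDFs and multiparton distribution functions}

The idea is to calculate the transverse derivative of $O_{ab}$ in two ways and then eliminate it. This derivative is tangent to the light cone, so no information from off the cone is needed.

The first way uses rotations. The straight link rotates with its end point, and Eq.\,(\ref{rot}) gives, for $\kappa=\pm$,
\begin{equation}
K_\kappa O_{ab}=r\partial_\kappa O_{ab}+\Sigma_\kappa O_{ab},
\label{ward}
\end{equation}
where the spin terms of the two fields are
\begin{align}
\Sigma_+C_{ab}&=aC_{a-1,b}-(2\lambda-b)C_{a,b+1}, &
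\Sigma_+H_{ab}&=-(2\lambda-a)H_{a+1,b}-(2\lambda-b)H_{a,b+1},\nonumber\\
\Sigma_-C_{ab}&=bC_{a,b-1}-(2\lambda-a)C_{a+1,b}, &
\Sigma_-H_{ab}&=aH_{a-1,b}+bH_{a,b-1}.\nonumber
\end{align}

The second way uses the equations of motion. We introduce the three-parton correlation function
\begin{equation}
Y^\kappa_{ab}(u)=\langle\,\phi'_a(0)\,\cG_\kappa(u\xi)\,\phi_b(\xi)\,\rangle,\qquad
\cG_\kappa=g\ell^\rho(G_{\rho1}+i\kappa G_{\rho2})=-\sqrt2\,g\,(G^{+1}+i\kappa G^{+2}).
\end{equation}
A displacement $\delta z^\mu(u)$ of the link turns the end-point derivatives into covariant ones and inserts $ig\int_0^1du\,\xi^\rho G_{\rho\mu}(u\xi)\,\delta z^\mu(u)$ \cite{bb}. Moving only the point $\xi$ corresponds to $\delta z=u\,\delta\xi$. A constant $\delta z$ leaves a forward matrix element unchanged. These two facts give
\begin{equation}
\partial_\kappa O_{ab}
=\langle\phi'_a\,D_\kappa\phi_b\rangle+ir\!\int_0^1\!du\,u\,Y^\kappa_{ab}
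=-\langle(D_\kappa\phi'_a)\,\phi_b\rangle-ir\!\int_0^1\!du\,(1-u)\,Y^\kappa_{ab}.
\label{der}
\end{equation}
Along $\ell$ there is no insertion, so that $\partial_rO_{ab}=\langle\phi'_aD_\ell\phi_b\rangle=-\langle(D_\ell\phi'_a)\phi_b\rangle$. Applying Eq.\,(\ref{eom}) to $\phi$ and to $\phi'$, and writing $\theta=r\partial_r$, we obtain
\begin{align}
r\partial_+O_{ab}&=-\theta\,O_{a,b+1}+X_{ab}, &
X_{ab}&=r\langle\phi'_as_b\rangle+ir^2\!\int_0^1\!du\,u\,Y^+_{ab},
\label{X}\\
r\partial_{\tau'}O_{ab}&=-\theta\,O_{a+1,b}+X'_{ab}, &
X'_{ab}&=-r\langle s'_a\phi_b\rangle-ir^2\!\int_0^1\!du\,(1-u)\,Y^{\tau'}_{ab}.
\label{Xp}
\end{align}
Here and below, equations with $X_{ab}$ hold for $b<2\lambda$, and those with $X'_{ab}$ for $a<2\lambda$. For gluons, the source terms are gluon-quark-antiquark correlation functions. For quarks, they are $m_q$ times two-parton functions whose twist is at most $2+a+b$.

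Substituting Eqs.\,(\ref{X}) and (\ref{Xp}) into Eq.\,(\ref{ward}), we find
\begin{align}
(\theta+2\lambda-b)\,C_{a,b+1}&=-K_+C_{ab}+aC_{a-1,b}+X_{ab},\label{r1}\\
(\theta+2\lambda-a)\,C_{a+1,b}&=-K_-C_{ab}+bC_{a,b-1}+X'_{ab},\label{r2}\\
(\theta+2\lambda-b)\,H_{a,b+1}+(2\lambda-a)\,H_{a+1,b}&=-K_+H_{ab}+X_{ab},\label{r3}\\
(\theta+2\lambda-a)\,H_{a+1,b}+(2\lambda-b)\,H_{a,b+1}&=-K_+H_{ab}+X'_{ab},\label{r4}
\end{align}
where $X$ and $X'$ are formed with the fields of the class concerned. For $n>0$, the homogeneous solution $r^{-n}$ of $\theta+n$ is excluded by smoothness at $r=0$. The unique inverse of $\theta+n$ is then
\begin{equation}
I_nf(r)=\int_0^1dv\,v^{n-1}f(vr),\qquad
I_nf(x)=\int_x^{\epsilon(x)}\frac{dy}{y}\Big(\frac xy\Big)^{n-1}f(y),
\end{equation}
where $\epsilon(x)$ is the sign of $x$. The first form also defines $I_n$ on terms concentrated at $x=0$, and it defines $I_0$ when $f(r=0)=0$.

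Equations (\ref{r1}) and (\ref{r2}) can be inverted directly. For the other class, we set $\Delta_{ab}=H_{a,b+1}-H_{a+1,b}$. The difference of Eqs.\,(\ref{r3}) and (\ref{r4}) is $\theta\Delta_{ab}=X_{ab}-X'_{ab}$, whose right-hand side vanishes at $r=0$. Eliminating $H_{a+1,b}$ from Eq.\,(\ref{r3}), we arrive at
\begin{align}
C_{a,b+1}&=I_{2\lambda-b}\big[-K_+C_{ab}+aC_{a-1,b}+X_{ab}\big],\qquad
C_{a+1,0}=I_{2\lambda-a}\big[-K_-C_{a0}+X'_{a0}\big],\label{solC}\\
\Delta_{ab}&=\delta(x)\,\Delta_{ab}(r=0)+I_0\big[X_{ab}-X'_{ab}\big],\label{solD}\\
H_{a,b+1}&=I_{4\lambda-a-b}\big[-K_+H_{ab}+(2\lambda-a)\Delta_{ab}+X_{ab}\big],\qquad
H_{a+1,0}=H_{a1}-\Delta_{a0}.\label{solH}
\end{align}
The $\Delta_{ab}$ term in Eq.\,(\ref{solH}) is absent for $a=2\lambda$.

The integration constants are read from Table 1. For quarks, $\Delta_{00}(r=0)=\langle\eta^\dagger\chi\rangle$. For gluons, $\Delta_{00}$ and $\Delta_{11}$ vanish at $r=0$, while $\Delta_{10}=-\Delta_{01}=\langle\vec F\cdot\vec F\rangle$. These operators are rotational scalars, so they contribute only to $L=0$. By parity, their matrix elements are $\langle\bar\psi\psi\rangle/2$ and $-\langle G^{\mu\nu}G_{\mu\nu}\rangle/2$. Such $\delta(x)$ terms are familiar for the nucleon \cite{hatta}.

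Every $C_{ab}$ and $H_{ab}$ with $a+b>0$ appears on a left-hand side of Eq.\,(\ref{solC}) or (\ref{solH}). It is given there by two-parton functions of lower twist and by three-parton functions. Induction on the twist proves our main result. {\it For any spin, every higher-twist quark and gluon PDF is determined by the twist-2 PDFs and the three-parton functions in $X$ and $X'$, together with $\langle\bar\psi\psi\rangle$ and $\langle G^{\mu\nu}G_{\mu\nu}\rangle$ when $L=0$.} No four-parton function is needed, even at twist 6. Different ranks $L$ do not mix, and the kernels do not depend on $J$.

The WW part is obtained by dropping $X$, $X'$, and the constants. Let $I_n^{(p)}=I_nI_{n-1}\cdots I_{n-p+1}$ with $I_n^{(0)}=1$. Equation (\ref{solC}) first gives $C_{a0}=I^{(a)}_{2\lambda}(-K_-)^aC_{00}$. Each step in $b$ then applies the sum of $-K_+$ and the shift $C_{a}\mapsto aC_{a-1}$. These two operations commute, so the binomial theorem applies. Iterating Eq.\,(\ref{solH}) as well, we find
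\begin{align}
C_{ab}^{WW}&=I_{2\lambda}^{(b)}\sum_{p=0}^{\min(a,b)}\binom bp\frac{a!}{(a-p)!}\,
I_{2\lambda}^{(a-p)}(-K_+)^{b-p}(-K_-)^{a-p}\,C_{00},\nonumber\\
H_{ab}^{WW}&=I_{4\lambda}^{(a+b)}(-K_+)^{a+b}H_{00}.
\label{ww}
\end{align}
For quarks, the WW parts at any rank are
\begin{align}
c^L_{01}&=-\sqrt{L(L+1)}\,I_1c^L_{00}, & c^L_{11}&=\big[I_1-L(L+1)I_1^2\big]c^L_{00},\nonumber\\
h^L_{01}&=-\sqrt{L(L+1)}\,I_2h^L_{00}, & h^L_{11}&=L(L+1)\,I_1I_2\,h^L_{00}.
\label{wwq}
\end{align}
The operator $I_n$ divides the moment $\int_{-1}^1dx\,x^Nf(x)$ by $N+n$. The factors for $c^0_{11}$, $c^1_{11}$, and $h^1_{11}$ are thus $1/(N+1)$, $(N-1)/(N+1)^2$, and $2/[(N+1)(N+2)]$. They agree with the twist-4 components of Eqs.\,(3.15), (3.5), and (3.28) of Ref.\,\cite{gl}, which were obtained for the nucleon by a different method.

Sum rules follow because the $N$th moment is proportional to the coefficient of $r^N$. Both $X$ and $X'$ are $O(r)$, and they are $O(r^2)$ for massless quarks. For $L\ge1$, we therefore have the exact BC-like sum rules
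\begin{equation}
\int_{-1}^1dx\,x^N\big[O_{ab}(x)-O_{ab}^{WW}(x)\big]=0
\label{sum}
\end{equation}
for $N=0$, and also for $N=1$ in the case of massless quarks. In addition, the local operator $\phi'D_\ell^N\phi$ has spin at most $2\lambda+N$, so the $N$th moment vanishes at every twist if $L>2\lambda+N$. As usual, integrals over $-1\le x\le1$ include any terms concentrated at $x=0$ \cite{burkardt}.

Finally, we consider the TMD moments $V^\kappa_{ab}(x)=\int d^2k_T\,(k^1+i\kappa k^2)\,O_{ab}(x,\vec k_T)$. In coordinate space, $iV^\kappa_{ab}$ is the derivative $\partial_\kappa$ of the staple correlation function at $\xi_T=0$. This derivative displaces one leg of the staple rigidly. If the field strength vanishes at infinity, the result is $iV^\kappa_{ab}=\langle\phi'_aD_\kappa\phi_b\rangle+ir\int_{u_\infty}^1du\,Y^\kappa_{ab}$, where $u_\infty r=\pm\infty$ for a future- or past-pointing staple. Using Eq.\,(\ref{eom}), or Eqs.\,(\ref{ward}) and (\ref{der}), we obtain
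\begin{align}
V^+_{ab}&=i\partial_rO_{a,b+1}-i\langle\phi'_as_b\rangle+r\int_{u_\infty}^1du\,Y^+_{ab}\qquad(b<2\lambda),\label{eomrel}\\
irV^\kappa_{ab}&=(K_\kappa-\Sigma_\kappa)\,O_{ab}
+ir^2\Big[\int_{u_\infty}^1du-\int_0^1du\,u\Big]Y^\kappa_{ab}.\label{lir}
\end{align}
In $x$ space, $i\partial_r$ becomes $Mx$ and $iMr$ becomes $d/dx$. These are the equation-of-motion and Lorentz-invariance relations for any spin and twist. With Eqs.\,(\ref{solC})--(\ref{solH}), they reduce every $V^\kappa_{ab}$ to the same kinds of input as the PDFs.

\section{Twist-4 quark distribution of spin-1 hadrons}

The tensor-polarized quark PDFs are normalized as in Refs.\,\cite{ks-tmd,ks-eom}. In the $x$ space of Eq.\,(\ref{O}), this means
\begin{align}
\langle\bar\psi\gamma^+\psi\rangle&=2P^+S_{LL}f_{1LL}, &
\langle\bar\psi\gamma^i\psi\rangle&=2MS_{LT}^if_{LT},\nonumber\\
\langle\bar\psi\gamma^-\psi\rangle&=\frac{2M^2}{P^+}S_{LL}f_{3LL}, &
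\langle\bar\psi\psi\rangle&=2MS_{LL}e_{LL}.\nonumber
\end{align}
By Eq.\,(\ref{refl}), the two chiralities contribute equally for $L=2$. With $P^+=M/\sqrt2$, we have
\begin{equation}
C_{00}=\tfrac M2S_0f_{1LL},\quad C_{01}=C_{10}^\dagger=\tfrac M2S_{+1}f_{LT},\quad
C_{11}=MS_0f_{3LL},\quad H_{01}=\tfrac M2S_0e_{LL},
\end{equation}
and $H_{00}=0$ by Eq.\,(\ref{sym}). We define the three-parton distributions $t_3$ and $t_4$ by
\begin{gather}
i\langle\chi_0^\dagger\,\cG_+\chi_0\rangle=\tfrac12M^3S_{+1}\,\tilde t_3,\qquad
i\langle\chi_1^\dagger\,\cG_+\chi_0\rangle=M^3S_0\,\tilde t_4,\nonumber\\
\tilde t=\int dx_1dx_2\,e^{-iMr[x_1+u(x_2-x_1)]}\,t(x_1,x_2).
\end{gather}
The $x$-space form of $(Mr)^2\int_0^1du\,u\,\tilde t$ is
\begin{equation}
\cW t(x)=-\frac{d^2}{dx^2}\int_0^1du\,u\int dx_1dx_2\,\delta\big(x-x_1-u(x_2-x_1)\big)\,t(x_1,x_2).
\end{equation}

We now use Eqs.\,(\ref{ladder}) and (\ref{solC}) with $(a,b)=(0,0)$ and $(1,0)$. The mass term of $X_{a0}$ is $-im_qr\langle\chi_a^\dagger\eta_0\rangle$, which is $-(m_q/M)\,dH_{0a}^\dagger/dx$ in $x$ space. The results are
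\begin{align}
f_{LT}(x)&=\int_x^{\epsilon(x)}\frac{dy}y\Big[\frac32f_{1LL}(y)+\cW t_3(y)\Big],\label{flt}\\
f_{3LL}(x)&=\int_x^{\epsilon(x)}\frac{dy}y\Big[\frac12f_{1LL}(y)-2f_{LT}(y)
-\frac{m_q}{2M}\frac{de_{LL}(y)}{dy}+\cW t_4(y)\Big].\label{f3}
\end{align}

Equation (\ref{flt}) is the known relation \cite{ks-ww}. The three-parton terms can also be checked. Averaged over the two staples, $V^+_{00}=M^2S_{+1}f_{1LT}^{(1)}/2$, and Eqs.\,(\ref{eomrel}) and (\ref{lir}) become
\begin{equation}
f_{1LT}^{(1)}=xf_{LT}+{\cal P}\!\int\! dy\,\frac{t_3(y,x)}{x-y},\qquad
\frac{df_{1LT}^{(1)}}{dx}=f_{LT}-\frac32f_{1LL}+{\cal P}\!\int\! dy\,\frac{t_3(x,y)-t_3(y,x)}{(x-y)^2}.
\nonumber
\end{equation}
These coincide with the relations of Ref.\,\cite{ks-eom} for $t_3=F_{G,LT}-G_{G,LT}$, where $F_{G,LT}$ is antisymmetric and $G_{G,LT}$ is symmetric.

Equation (\ref{f3}) is the new twist-4 relation. Its WW part is
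\begin{equation}
f_{3LL}^{WW}(x)=\frac12\int_x^{\epsilon(x)}\frac{dy}y\Big[1-6\ln\frac yx\Big]f_{1LL}(y),
\label{f3ww}
\end{equation}
so a measurement of $b_1$ also gives a first estimate of the corresponding twist-4 function. For $f^+(x)=f(x)-f(-x)$, Eq.\,(\ref{f3ww}) implies
\begin{equation}
\int_0^1dx\,\Big[f_{3LL}^{+,WW}(x)+\frac52f_{1LL}^+(x)\Big]=0,
\end{equation}
which is the twist-4 counterpart of the BC-like sum rule of Ref.\,\cite{ks-ww}.

There are exact sum rules as well. The $N=0$ and $N=1$ moments of $\cW t$ vanish. The $N=0$ moments of all four PDFs vanish because $L=2>2\lambda$. Equation (\ref{flt}) then gives $\int dx\,xf_{LT}=\frac34\int dx\,xf_{1LL}$, in agreement with Ref.\,\cite{kk}. Inserting this into Eq.\,(\ref{f3}), we have, for any quark mass,
\begin{equation}
\int_{-1}^1dx\,f_{3LL}(x)=0,\qquad
\int_{-1}^1dx\,x\Big[f_{3LL}(x)+\frac12f_{1LL}(x)\Big]=0 .
\end{equation}

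An independent check of the coefficients is provided by free massless quarks of energy $E$, distributed in direction with a traceless weight $T^{ij}\hat k^i\hat k^j$. Let $z=\hat k^3$, so that $x=E(1+z)/M$. Averaging the current $k^\mu$ over the azimuth gives, up to a common constant,
\begin{equation}
f_{1LL}=\tfrac23(1+z)P_2(z),\qquad f_{LT}=\tfrac12z(1-z^2),\qquad f_{3LL}=\tfrac13(1-z)P_2(z),
\nonumber
\end{equation}
where $P_2$ is the Legendre polynomial. The last two functions vanish at $z=1$. They satisfy $-x\,df_{LT}/dx=\frac32f_{1LL}$ and $-x\,df_{3LL}/dx=\frac12f_{1LL}-2f_{LT}$, as Eqs.\,(\ref{flt}) and (\ref{f3}) require.

\section{Gluon transversity in higher-twist gluon distributions}

For a tensor-polarized spin-1 hadron, we define the gluon PDFs of twists 2 and 3 in $x$ space by
\begin{align}
\langle G^{+i}G^{+j}\rangle&=\tfrac12(P^+)^2\,x\big[\delta^{ij}S_{LL}f^g_{1LL}-S_{TT}^{ij}\,\Delta_Tg\big],\nonumber\\
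\langle G^{+i}G^{+-}\rangle&=\tfrac12MP^+S_{LT}^i\,xf^E_{LT},\qquad
\langle G^{+i}G^{12}\rangle=-\tfrac12MP^+\epsilon^{ij}S_{LT}^j\,xf^B_{LT},
\label{gdef}
\end{align}
with $\epsilon^{12}=1$. Linear polarization along the $x$ axis has $S_{TT}^{xx}=-1$, so $\Delta_Tg$ is the gluon transversity of Ref.\,\cite{ks}. From Table 1, $w_0=-\sqrt2(G^{+1}-iG^{+2})$ and $w_1=-G^{+-}+iG^{12}$. Equation (\ref{gdef}) is therefore equivalent to
\begin{align}
C_{00}&=M^2S_0\,xf^g_{1LL}, & C_{01}&=\tfrac12M^2S_{+1}\,x(f^E_{LT}+f^B_{LT}),\nonumber\\
H_{00}&=-M^2S_{-2}\,x\Delta_Tg, & H_{01}&=\tfrac12M^2S_{-1}\,x(f^E_{LT}-f^B_{LT}).
\end{align}
The gluon-quark-antiquark and three-gluon distributions are defined by
\begin{align}
i\langle w_0^\dagger s_0\rangle&=M^3S_{+1}\,q_C, & i\langle w_0^\dagger\,\cG_+w_0\rangle&=M^4S_{+1}\,\tilde t_C,\nonumber\\
i\langle w_0s_0\rangle&=M^3S_{-1}\,q_H, & i\langle w_0\,\cG_+w_0\rangle&=M^4S_{-1}\,\tilde t_H,
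\end{align}
where $s_0=\sqrt2\cJ^+$. Equation (\ref{sym}) gives $\Delta_{00}=0$ for $L=2$. From Eqs.\,(\ref{solC}) and (\ref{solH}), we obtain the exact relations
\begin{equation}
xf_{LT}^{E,B}=I_2\Big[\frac32xf^g_{1LL}-\frac{dq_C}{dx}+\cW t_C\Big]
\pm I_4\Big[2x\Delta_Tg-\frac{dq_H}{dx}+\cW t_H\Big],
\label{g3}
\end{equation}
with the upper sign for $E$. Their WW parts at $x>0$ are
\begin{equation}
f_{LT}^{E,B}(x)\Big|_{WW}=\frac32\int_x^1\frac{dy}y\,f^g_{1LL}(y)\pm2x^2\int_x^1\frac{dy}{y^3}\,\Delta_Tg(y).
\label{g3ww}
\end{equation}
The first term has the same form as for quarks. The second has no analogue in the nucleon. The three-parton terms drop out when Eq.\,(\ref{g3}) is integrated, which leaves the exact sum rules
\begin{equation}
\int_{-1}^1\!dx\,x\,(f^E_{LT}-f^B_{LT})=\int_{-1}^1\!dx\,x\,\Delta_Tg,\qquad
\int_{-1}^1\!dx\,x\,(f^E_{LT}+f^B_{LT})=\frac32\int_{-1}^1\!dx\,x\,f^g_{1LL}.
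\label{gsum}
\end{equation}

The WW parts of all ten higher-twist PDFs follow from Eqs.\,(\ref{ladder}) and (\ref{ww}), and they are listed in Table 2. At twist 2, the gluon transversity appears only with $S_{TT}$. The table shows that it appears with $S_{LT}$ at twist 3 and with $S_{LL}$ at twist 4.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|l|l|}\hline
Twist & $ab$ & $C^{WW}_{ab}/M^2$, acting on $xf^g_{1LL}$ & $H^{WW}_{ab}/M^2$, acting on $x\Delta_Tg$\\ \hline
3 & 01 & $\frac32S_{+1}\,I_2$ & $2S_{-1}\,I_4$\\
4 & 02 & $3S_{+2}\,I_1I_2$ & $-8S_0\,I_3I_4$\\
4 & 11 & $S_0\,I_2(1-6I_2)$ & $-8S_0\,I_3I_4$\\
5 & 12 & $3S_{+1}\,I_1I_2(1-3I_2)$ & $-12S_{+1}\,I_2I_3I_4$\\
6 & 22 & $2S_0\,I_1I_2(1-12I_2+12I_1I_2)$ & $-24S_{+2}\,I_1I_2I_3I_4$\\ \hline
\end{tabular}
\caption{WW parts of the tensor-polarized higher-twist gluon PDFs.}
\end{table}

Each entry can be checked at $r=0$, where $I_n$ becomes $1/n$. There, the $L=2$ parts of $\langle F^{i\dagger}F^j\rangle$ and $\langle F^iF^j\rangle$ must be proportional to $T^{ij}=\{J_i,J_j\}/2-2\delta^{ij}/3$. The twist-2 definitions fix the two coefficients to be $-\frac32M^2\int dx\,xf^g_{1LL}$ and $-M^2\int dx\,x\Delta_Tg$. Forming the components of Table 1 reproduces all ten entries at $r=0$.

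The gluon transversity also enters a twist-2 TMD. Let $\hat\Gamma^{ij}(x,\vec k_T)$ be the symmetric traceless part of the TMD correlation function $\langle G^{+i}G^{+j}\rangle/(P^+)^2$, which describes linearly polarized gluons. Then $H_{00}=2M^2(\hat\Gamma^{11}-i\hat\Gamma^{12})$. In the WW approximation, Eq.\,(\ref{eomrel}) reads $V^+_{00}=MxH_{01}$, and we obtain
\begin{equation}
\int d^2k_T\,\hat\Gamma^{ij}(x,\vec k_T)\,k_T^j\Big|_{WW}
=MS_{LT}^i\,x^4\int_x^1\frac{dy}{y^3}\,\Delta_Tg(y).
\end{equation}
To this accuracy, the linear polarization of gluons in an $S_{LT}$-polarized deuteron carries the same information as $\Delta_Tg$.

\section{Summary}

We derived a recursion that gives all higher-twist quark and gluon PDFs of a hadron with any spin in terms of twist-2 PDFs, three-parton correlation functions, and, for $L=0$, two local scalars. Its WW part was solved in closed form. We also obtained sum rules, equation-of-motion and Lorentz-invariance relations, and the number of TMDs at each twist and rank.

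For spin-1 hadrons, the first step of the quark recursion reproduces the relations of Kumano and Song for $f_{LT}$. The second step gives $f_{3LL}$ and its sum rules. The gluon recursion gives the ten higher-twist tensor-polarized PDFs and shows how the gluon transversity enters them. The size of the three-parton terms, and hence the accuracy of the WW approximation, is a dynamical question that these identities do not answer. Radiative corrections and cross sections sensitive to the new distributions remain to be studied.

\end{document}
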